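\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[An explicit group acting transitively]{An explicit permutation group acting transitively on the copies of each flexible model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\begin{abstract}
It is shown that the piecewise increasing permutations of the natural numbers, which form a proper dense subgroup of the symmetric group, act transitively on the copies of every inductively flexible model.  This gives a short proof of a theorem of Corson and Shelah and removes its hypothesis of $\sigma$-centered Martin's Axiom.  Two questions of Peter M. Neumann therefore have unconditional positive answers.
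\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym(\Omega)$ denote the symmetric group on a countably infinite set $\Omega$, with the topology of pointwise convergence.  A subgroup is dense precisely when every injection between finite subsets of $\Omega$ extends to one of its elements.  By a \emph{model} we mean a structure $\mathbb{M} = (\Omega, \{R_i\}_{i \in I})$, where $I$ is any index set and each $R_i$ is a relation of finite arity.  For $h \in \Sym(\Omega)$ let $h\mathbb{M}$ be the unique model for which $h: \mathbb{M} \rightarrow h\mathbb{M}$ is an isomorphism.  The orbit $\overline{\mathbb{M}} = \{h\mathbb{M} : h \in \Sym(\Omega)\}$ consists of all copies of $\mathbb{M}$ with universe $\Omega$, and we are concerned with proper subgroups of $\Sym(\Omega)$ which are transitive on it.

When $\mathbb{M}$ has no nontrivial automorphism there is no such subgroup, since $h$ is then determined by $h\mathbb{M}$.  Corson and Shelah \cite{CorShe} introduced the following condition, which ensures a good supply of automorphisms.

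\begin{definition}\label{flexible}
A model $\mathbb{M}$ is \emph{inductively flexible} provided some family $\mathcal{F}$ of restrictions of automorphisms of $\mathbb{M}$ has these properties:

\begin{enumerate}
\item the members of $\mathcal{F}$ are finite;

\item the empty function is a member of $\mathcal{F}$;

\item $\mathcal{F}$ is closed under taking inverses; and

\item whenever $p \in \mathcal{F}$ and $a \in \Omega \setminus \dom(p)$, there are infinitely many $b \in \Omega$ with $p \cup \{(a, b)\} \in \mathcal{F}$.
\end{enumerate}
\end{definition}

Their main result \cite[Theorem 1]{CorShe} is the next statement, under the additional assumption MA($\sigma$-centered).  We prove it without that assumption, and indeed without the axiom of choice.

\begin{theorem}\label{main}
Some proper dense subgroup $G < \Sym(\Omega)$ acts transitively on $\overline{\mathbb{M}}$ for every inductively flexible model $\mathbb{M}$.
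\end{theorem}

In \cite{CorShe} the group is built by a recursion of length $2^{\aleph_0}$, with Martin's Axiom used at each stage to control the fixed points of all words in the generators.  Here we identify $\Omega$ with the natural numbers and take $G$ to be the group of permutations which split into finitely many increasing maps.  This group is due to Stoller \cite{Stoller}, who answered a question in Ulam's problem collection by showing that it is proper and yet transitive on the infinite sets with infinite complement.  What we add is the observation that the classical back-and-forth construction lands in Stoller's group: if each point is given a sufficiently large partner, then the ``forth'' steps form one increasing map and the ``back'' steps form another.  The construction in \cite{CorShe} has features beyond the statement of the theorem which ours lacks, namely that the group is free and its nontrivial elements have finitely many fixed points.

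Section \ref{piecewise} recalls Stoller's group, with proofs.  Section \ref{proofapplications} contains the back-and-forth argument and the answers to Neumann's questions \cite[9.41 c) and 9.42]{KhMaz} (see Corollaries \ref{orders} and \ref{partitions}).

\section{Piecewise increasing permutations}\label{piecewise}

From now on $\Omega = \omega = \{0, 1, 2, \ldots\}$.  The symbol $<$ between points, and the words ``least'' and ``increasing'', refer to the usual order on $\omega$.  This order need not have any connection with the relations of a model.  Functions are composed from right to left.

\begin{definition}
A permutation $f \in \Sym(\omega)$ is \emph{piecewise increasing} if $\omega$ is the union of finitely many sets on each of which $f$ is increasing.  We write $G$ for the set of all such permutations.
\end{definition}

The sets in this definition are arbitrary; in particular they need not be intervals.

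\begin{lemma}\label{group}
The set $G$ is a proper dense subgroup of $\Sym(\omega)$.
\end{lemma}

\begin{proof}
The identity is in $G$.  Let $f, f' \in G$, as witnessed by finite covers $\{A_i\}_i$ and $\{B_j\}_j$ of $\omega$ respectively.  Then $f^{-1}$ is increasing on each set $f(A_i)$, and $f'f$ is increasing on each set $A_i \cap f^{-1}(B_j)$.  Both of these families are finite covers of $\omega$, so $G$ is a subgroup.

A permutation which moves only finitely many points belongs to $G$, since it is increasing on its set of fixed points and on each remaining singleton.  Every injection between finite subsets of $\omega$ extends to such a permutation, so $G$ is dense.

Finally, cut $\omega$ into consecutive intervals $J_1, J_2, \ldots$ with $|J_n| = n$, and let $r$ be the permutation which reverses each $J_n$.  A set on which $r$ is increasing contains at most one point of each $J_n$.  Hence, for every $k$, no $k$ such sets can cover $J_{k + 1}$, and so $r \notin G$.
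\end{proof}

\section{Proof of Theorem \ref{main} and two applications}\label{proofapplications}

\begin{lemma}\label{twopieces}
Suppose that $\mathbb{M}$ is inductively flexible and $h \in \Sym(\omega)$.  Then there is $g \in \Aut(\mathbb{M})$ such that $\omega$ is the union of two sets on each of which $hg$ is increasing.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be as in Definition \ref{flexible}.  We choose pairs $(a_n, b_n)$ by recursion on $n < \omega$, in such a way that each $g_n = \{(a_m, b_m) : m < n\}$ belongs to $\mathcal{F}$.  For $g_0 = \emptyset$ this holds by (2).  Suppose that $g_n \in \mathcal{F}$ is given.

\begin{itemize}
\item If $n$ is even, let $a_n$ be the least point outside $\dom(g_n)$.  By (4), infinitely many $b$ satisfy $g_n \cup \{(a_n, b)\} \in \mathcal{F}$.  Since $h$ is injective, one of them has $h(b) > h(b_m)$ for all $m < n$.  Let $b_n$ be the least such $b$.

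\item If $n$ is odd, let $b_n$ be the point outside $\ran(g_n)$ whose image under $h$ is least.  By (3), and by (4) applied to $g_n^{-1}$, infinitely many $a$ satisfy $g_n \cup \{(a, b_n)\} \in \mathcal{F}$.  One of them has $a > a_m$ for all $m < n$.  Let $a_n$ be the least such $a$.
\end{itemize}

Put $g = \bigcup_{n < \omega} g_n$, which is injective because it is the union of a chain of injections.  By induction on $k$ we have $k \in \dom(g_{2k + 1})$ and $h^{-1}(k) \in \ran(g_{2k + 2})$, so $g \in \Sym(\omega)$.  Any finite tuple lies in the domain of some $g_n$, where $g$ agrees with an automorphism of $\mathbb{M}$.  Thus $g$ preserves every $R_i$ and its negation, that is, $g \in \Aut(\mathbb{M})$.

We claim that if $m < n$ have the same parity then
$$a_m < a_n \quad \text{and} \quad h(b_m) < h(b_n).$$
When both are even, $a_m$ and $a_n$ are distinct points outside $\dom(g_m)$, so the first inequality holds by the minimality of $a_m$; the second holds by the choice of $b_n$.  When both are odd, $b_m$ and $b_n$ are distinct points outside $\ran(g_m)$, so the second inequality holds by the minimality of $h(b_m)$; the first holds by the choice of $a_n$.

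As $hg(a_n) = h(b_n)$, the claim shows that $hg$ is increasing on $\{a_n : n \text{ even}\}$ and on $\{a_n : n \text{ odd}\}$.  The union of these two sets is $\dom(g) = \omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{group}, $G$ is a proper dense subgroup.  Let $\mathbb{M}$ be inductively flexible and let $h\mathbb{M}$ be any element of $\overline{\mathbb{M}}$.  With $g$ as in Lemma \ref{twopieces} we have $hg \in G$ and $(hg)\mathbb{M} = h\mathbb{M}$.  So the $G$-orbit of $\mathbb{M}$ is all of $\overline{\mathbb{M}}$.
\end{proof}

The two applications given in \cite{CorShe} now hold with no set-theoretic hypothesis.

\begin{corollary}\label{orders}
The group $G$ is transitive on the linear orders of type $\mathbb{Q}$ on $\Omega$.
\end{corollary}

\begin{proof}
These orders are the copies of a single model, so it suffices to see that the ordered set $\mathbb{Q}$ is inductively flexible.  Let $\mathcal{F}$ consist of the order isomorphisms between finite subsets of $\mathbb{Q}$.  Each extends to a piecewise linear automorphism of $\mathbb{Q}$, and (1)--(3) are clear.  In (4) the admissible points $b$ form a nonempty open interval of $\mathbb{Q}$, which is infinite.
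\end{proof}

An \emph{$\aleph_0$-section} of $\Omega$ is a partition of $\Omega$ with infinitely many blocks, all of them infinite.

\begin{corollary}\label{partitions}
The group $G$ is transitive on the $\aleph_0$-sections of $\Omega$.
\end{corollary}

\begin{proof}
Given two $\aleph_0$-sections, list their blocks without repetition as $\{A_i\}_{i < \omega}$ and $\{B_i\}_{i < \omega}$.  Viewing the blocks as unary relations, we obtain two isomorphic models.  The first is inductively flexible, as witnessed by the finite injections which send each point of their domain into its own block.  Hence some $f \in G$ has $f(A_i) = B_i$ for all $i < \omega$.
\end{proof}

Problems 9.42 and 9.41 c) of \cite{KhMaz} ask for a proper subgroup of $\Sym(\Omega)$ which is transitive on $\Omega$ and also transitive on, respectively, the orders of type $\mathbb{Q}$ and the $\aleph_0$-sections.  A dense subgroup is transitive on $\Omega$, so by the two corollaries Stoller's group answers both questions affirmatively.

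\end{document}
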